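\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NGV}{{\mathcal{N}_{G,V}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title[Degrees of zero-separating invariants]
{The degrees of zero-separating invariants\\ for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
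Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$, with Borel subgroup $B=TU$. We study the degrees $\delta(G,V)$ and $\sigma(G,V)$ needed to separate from zero, by invariants, the nonzero fixed points of a $G$-module $V$ and all points outside its nullcone. For $p>0$ and modules whose weights have length at most $H$, we show that the largest value of $\delta(G,V)$ has order $H^{\dim U}$, and that the largest value of $\sigma(G,V)$ grows with an exponent between $\dim B$ and $\dim B+O(1/\log p)$. In characteristic zero we prove $\sigma(G,V)=O(H^{\dim B})$, where Derksen's bound has exponent $\dim G$. The main step shows that every nullcone is a linear preimage of the nullcone for tuples of small matrices. We also obtain polynomial degree bounds over the integers and for separating invariants in positive characteristic.
\end{abstract}

\maketitle

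\section{Introduction}

Haboush's theorem \cite{Haboush} says that a reductive group has enough invariants to tell a nonzero fixed point from the origin. As a consequence, invariants detect every orbit whose closure avoids the origin, and geometric invariant theory works in all characteristics. Elmer and Kohls \cite{EK} asked how large the degrees of these invariants must be for a given representation, and studied when they can be bounded in terms of the group alone. Here we bound them from both sides in terms of the weights of the representation. We first fix some notation.

Let $G$ be a connected reductive group over an algebraically closed field $\kk$ of characteristic $p\ge0$. A $G$-module is a finite dimensional rational representation $V$. Its nullcone $\NGV$ is the common zero set of the homogeneous invariants of positive degree. Following \cite{EK}, for $v\notin\NGV$ we let $\epsilon(G,v)$ be the least positive degree of a homogeneous invariant that is nonzero at $v$, and put
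\[
\delta(G,V)=\sup_{v\in V^G\setminus\NGV}\epsilon(G,v),\qquad
\sigma(G,V)=\sup_{v\in V\setminus\NGV}\epsilon(G,v),
\]
an empty supremum being zero. Let $B=TU$ be a Borel subgroup, with maximal torus $T$ and unipotent radical $U$, and write
\[
\ell=\dim T,\qquad u=\dim U,\qquad b=\dim B=\ell+u,\qquad d=\dim G=\ell+2u.
\]
Fix a Weyl group invariant norm on $X(T)\otimes\mathbb R$, scaled so that $|\langle\chi,\alpha^\vee\rangle|\le|\chi|$ for every root $\alpha$. Let $\|V\|$ be the largest norm of a weight of $V$. For $H\ge1$ we define
\[
\delta_G(H)=\sup_{\|V\|\le H}\delta(G,V),\qquad \sigma_G(H)=\sup_{\|V\|\le H}\sigma(G,V).
\]
No restriction is placed on $\dim V$. Throughout, the positive constants $c,C,\gamma$ and those implied by the symbol $O$ depend only on the root datum and the norm. In particular they do not depend on $p$.

In characteristic zero $\delta_G(H)=1$, and the basic general result on $\sigma$ takes the following form in this notation.

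\begin{Theorem}[Derksen \cite{Derksen}]\label{ThmDerksen}
If $p=0$, then $\sigma_G(H)=O(H^{\dim G})$.
\end{Theorem}

Its proof applies the Reynolds operator to an equation of an orbit closure, and so does not carry over to positive characteristic. There, Derksen and Makam have obtained upper bounds for quivers \cite{DMquiver} and for characteristic large relative to the representation \cite{DMWeyl}, as well as lower bounds for groups of growing rank \cite{DMpoly}. Elmer and Kohls \cite[Theorem 1.4]{EK} showed that already for $\SL_2$ the numbers $\delta(G,V)$ are unbounded. We know of no published polynomial bound for $\sigma_G(H)$ that holds for general $G$ in a fixed positive characteristic.

Our main result gives such a bound. It also shows that the relevant exponent is the dimension of a Borel subgroup.

\begin{Theorem}\label{ThmSigma}
There are constants $c,C,\gamma$ with the following properties.
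\begin{enumerate}
\item If $p>0$ and $\theta=\min\{\dim G,\ \dim B+\gamma/\log p\}$, then
\[
c\,(H/p)^{\dim B}\le\sigma_G(H)\le C\,H^{\theta}\log(2H).
\]
\item If $p=0$, then $\sigma_G(H)\le C\,H^{\dim B}$.
\end{enumerate}
\end{Theorem}

Thus the growth exponent of $\sigma_G$ lies between $\dim B$ and $\dim G$ for every prime $p$, and tends to $\dim B$ as $p\to\infty$. We have not been able to remove the term $\gamma/\log p$, and we do not claim that (2) is optimal. For fixed points we get the exact exponent in every positive characteristic:

\begin{Theorem}\label{ThmDelta}
If $p>0$, then $c\,(H/p)^{\dim U}\le\delta_G(H)\le C\,H^{\dim U}$.
\end{Theorem}

This theorem is much easier. Its upper bound is a quantitative form of Haboush's proof, and its lower bound extends the argument in \cite[Section 3]{EK}. Combining it with Derksen's method would bound $\sigma_G(H)$ only with an exponent of about $\dim U\cdot\dim G$. We deduce Theorem \ref{ThmSigma} instead from a description of the nullcone by small matrices.

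Every $G$ has a central isogeny from the product of a torus and a simply connected semisimple group. Passing to this cover changes neither the invariants nor the weights of a module, so for upper bounds we may assume that $G$ is such a product. We put $\theta=\dim B$ if $p=0$.

\begin{Theorem}\label{ThmMatrix}
Let $G$ be the product of a torus and a simply connected semisimple group, and let $H\ge1$. There is a $G$-module $M$ with $\|M\|=O(H)$ and $\dim M=O(H^\theta)$ such that the following holds whenever $\|V\|\le H$. A point $v\in V$ lies in $\NGV$ if and only if the endomorphisms
\[
\varphi(v),\qquad\varphi\in\Hom_G(V,\End M),
\]
generate a nilpotent algebra.
\end{Theorem}

The invariants produced in this way lift to characteristic zero. This gives an effective form of Seshadri's theorem \cite{Seshadri} that integral invariants define the nullcone in all characteristics.

\begin{Corollary}\label{CorZ}
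Let $G$ be a split connected reductive group over $\ZZ$, acting linearly on a lattice $V$ with $\|V\|\le H$. The homogeneous elements of $\ZZ[V]^G$ of positive degree at most $CH^{d}\log(2H)$ define the nullcone of $V\otimes\kk$ for every algebraically closed field $\kk$.
\end{Corollary}

Finally, let $\beta_{\sep}(G,V)$ be the least degree such that the invariants of at most that degree separate any two points which are separated by some invariant. It is at least $\sigma(G,V)$. Our method bounds it too, at the price of a dependence on $\dim V$.

\begin{Theorem}\label{ThmSep}
If $p>0$, $\|V\|\le H$ and $\dim V=n\ge1$, then
\[
\beta_{\sep}(G,V)\le C\,(nH)^\theta\log(2nH).
\]
\end{Theorem}

Section \ref{SecGeneral} collects the tools, and Section \ref{SecDelta} treats fixed points. Section \ref{SecSigma} contains the proofs of Theorems \ref{ThmSigma} and \ref{ThmMatrix} and of Corollary \ref{CorZ}. Separating invariants are considered in Section \ref{SecSep}.

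\section{General results on tilting modules and matrices}\label{SecGeneral}

In this section $G$ is the product of a torus and a simply connected semisimple group, and $p>0$ except in Lemma \ref{Words}. Let $\rho$ be half the sum of the positive roots. Put $h=1+\max_\alpha\langle\rho,\alpha^\vee\rangle$, with $h=1$ if $G$ is a torus.

For a dominant weight $\lambda$, we write $L(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, the induced and the indecomposable tilting module of highest weight $\lambda$. The $a$th Frobenius twist of $X$ is $X^{(a)}$. A good filtration is one whose factors are induced modules, and $X$ is tilting if $X$ and $X^*$ have good filtrations. Every tilting module is a direct sum of modules $T(\lambda)$, and $\Ext^1_G$ vanishes between tilting modules \cite[II.4.13 and II.E]{Jantzen}. The Steinberg module $\St_a=L((p^a-1)\rho)$ has dimension $p^{au}$.

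By Weyl's formula, $\Sigma_m:=\nabla((m-1)\rho)$ has dimension $m^u$. Call an integer $m\ge2$ \emph{admissible} if $\Sigma_m$ is simple. In that case $\Sigma_m$ is also self-dual.

\begin{Lemma}\label{Admissible}
For every real $A\ge2$ there is an admissible $m$ with $A\le m\le2hA$.
\end{Lemma}

\begin{proof}
Choose $q=p^a$ with $q\le A<pq$, and put $s=\lceil A/q\rceil$, so that $A\le sq\le2A$. If $sh>p$, take $m=pq<shq\le2hA$; then $\Sigma_m=\St_{a+1}$. If $sh\le p$, take $m=sq$. The weight $(s-1)\rho$ then lies in the lowest alcove, so $L((s-1)\rho)$ has dimension $s^u$. Steinberg's tensor product theorem gives
\[
L((m-1)\rho)\cong\St_a\otimes L((s-1)\rho)^{(a)}.
\]
This module has dimension $m^u$, and hence equals $\Sigma_m$.
\end{proof}

The next lemma replaces complete reducibility. It is standard; compare \cite{Andersen}.

\begin{Lemma}\label{Split}
Let $m$ be admissible and $\|X\|\le m-1$. Then $\Sigma_m\otimes X$ is a direct sum of modules $T((m-1)\rho+\chi)$ with $\chi$ a weight of $X$. Every exact sequence $0\to X'\to X\to X''\to0$ splits after tensoring with $\Sigma_m$.
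\end{Lemma}

\begin{proof}
By the tensor identity, $\Sigma_m\otimes X$ is induced from the module $\kk_{(m-1)\rho}\otimes X$ for the opposite Borel subgroup. All weights $(m-1)\rho+\chi$ of this module are dominant. Kempf's vanishing theorem therefore gives a filtration of $\Sigma_m\otimes X$ with factors $\nabla((m-1)\rho+\chi)$. The same applies to the dual $\Sigma_m\otimes X^*$, which proves the first statement. In particular $\Sigma_m\otimes X'$ and $\Sigma_m\otimes X''$ are tilting, and the second statement follows.
\end{proof}

For admissible $m$, consider the modules $T(\nu)$ that occur as a summand of $\Sigma_m\otimes X$ for some $X$ with $\|X\|\le m/2$. Let $M_m$ be their direct sum, with \emph{one copy of each}. It will be the module of Theorem \ref{ThmMatrix}, and we need to estimate its dimension.

\begin{Lemma}\label{OneDigit}
There is a constant $C_0>1$ such that $\dim T(\nu)\le C_0x^u$ whenever $1\le x\le3p$ and $\langle\nu+\rho,\alpha^\vee\rangle\le x$ for all simple roots $\alpha$.
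\end{Lemma}

\begin{proof}
We may assume that $G$ is semisimple. A factor $\nabla(\lambda)$ of $T(\nu)$ has $\lambda\le\nu$, so its dimension is $O(x^u)$ by Weyl's formula. It remains to bound the number of factors. Only finitely many pairs $(p,\nu)$ with $p<h$ arise, so suppose $p\ge h$.

The weight $\nu$ lies in the closure of a dominant alcove which is separated from the lowest alcove by $s=O(1)$ hyperplanes. Apply to the trivial module the $s$ wall-crossing functors along a minimal gallery to this alcove, and then translate to the facet of $\nu$. The result is a tilting module with $T(\nu)$ as a summand \cite[II.E.11]{Jantzen}. A wall-crossing at most doubles the number of factors in a good filtration, and the final translation does not increase it \cite[II.7.11--7.13]{Jantzen}. So $T(\nu)$ has at most $2^s$ factors.
\end{proof}

We now fix $\gamma=\log(2^uC_0)$ in the definition of $\theta$.

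\begin{Prop}\label{DimM}
We have $\|M_m\|=O(m)$ and $\dim M_m=O(m^\theta)$.
\end{Prop}

\begin{proof}
By Lemma \ref{Split}, each summand $T(\nu)$ has $\nu+\rho=m\rho+\chi$ with $|\chi|\le m/2$. This proves the first claim, and shows that there are $O(m^\ell)$ summands. Applying the same lemma to composition series, we see that $M_m$ is a summand of $\bigoplus_{|\lambda|\le m/2}\Sigma_m\otimes L(\lambda)$. Hence $\dim M_m=O(m^{\ell+2u})=O(m^d)$.

For the other bound we estimate each $\dim T(\nu)$, and for this we may assume $G$ semisimple. Choose $a\ge0$ with $p^a\le m/2<p^{a+1}$. For simple $\alpha$ we have $m/2\le\langle\nu+\rho,\alpha^\vee\rangle\le3m/2$. Thus $\nu-(p^a-1)\rho$ is dominant, and expanding it in base $p$ gives
\begin{equation}\label{Digits}
\nu=\sum_{i=0}^{a-1}p^i\bigl((p-1)\rho+\mu_i\bigr)+p^a\nu',
\end{equation}
with $\mu_i$ restricted and $\nu'$ dominant. Moreover $\langle\nu'+\rho,\alpha^\vee\rangle\le3m/(2p^a)<3p$.

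By Donkin \cite[Proposition 2.1]{Donkin}, the module $T(\lambda)\otimes T(\mu)^{(1)}$ is tilting whenever $\lambda-(p-1)\rho$ and $\mu$ are dominant. It therefore has $T(\lambda+p\mu)$ as a summand. Using this repeatedly, together with Lemma \ref{OneDigit}, we obtain
\[
\dim T(\nu)\le\bigl(C_0(2p)^u\bigr)^a\,C_0\Bigl(\frac{3m}{2p^a}\Bigr)^u=O(e^{\gamma a}m^u).
\]
As $a\le\log m/\log p$, summing over $\nu$ gives $\dim M_m=O(m^{b+\gamma/\log p})$.
\end{proof}

To pass from matrices to invariants we use a theorem of Shitov \cite{Shitov}: over any field, the unital algebra generated by a set of $n\times n$ matrices is spanned by the words in them of length at most $2n\log_2n+4n$. Derksen and Makam \cite{DMsep} applied it to separating invariants of matrices. The following variant keeps track of multiplicities, so as to remain almost linear in $n$ when $p>0$. Define $s_j$ by $\det(1+zA)=\sum_js_j(A)z^j$.

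\begin{Lemma}\label{Words}
Let $A,A'$ be two $r$-tuples of $n\times n$ matrices over $\kk$. Suppose that the corresponding modules over the free algebra on $r$ generators do not have the same composition factors, counted with multiplicity. Then there are a word $w$ of length $t\ge1$ and an integer $j\ge1$ with
\[
s_j(w(A))\ne s_j(w(A'))\qquad\text{and}\qquad jt\le4n\log_2(2n)+8n.
\]
This applies in particular if $A'=0$ and $A$ generates an algebra which is not nilpotent.
\end{Lemma}

\begin{proof}
Let $S_i$ run through the simple modules whose multiplicities differ, and let $e_i\ne0$ be the multiplicity for $A$ minus that for $A'$. Let $j$ be the largest power of $p$ dividing all $e_i$, with $j=1$ if $p=0$. Since $\sum|e_i|\dim S_i\le2n$, the module $\bigoplus S_i$ has dimension $n'\le2n/j$.

The free algebra maps onto $\prod\End S_i$ by the density theorem. Hence the linear form $\tau=\sum(e_i/j)\tr_{S_i}$ is nonzero. By Shitov's theorem, $\tau(w)\ne0$ for a word of length $t\le2n'\log_2n'+4n'$. This word is not empty, because $\sum e_i\dim S_i=0$ in $\ZZ$. Now
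\[
\frac{\det(1+zw(A))}{\det(1+zw(A'))}=(1+\tau(w)z+\cdots)^j=1+\tau(w)^jz^j+\cdots,
\]
so the coefficients of $z^j$ in the two determinants differ.

For the last statement, note that matrices which act as zero on all composition factors generate a nilpotent algebra.
\end{proof}

Observe that for $\varphi_1,\dots,\varphi_t\in\Hom_G(V,\End M)$, the function
\begin{equation}\label{Invariant}
x\longmapsto s_j\bigl(\varphi_1(x)\cdots\varphi_t(x)\bigr)
\end{equation}
is a homogeneous invariant of degree $jt$ on $V$.

\section{The $\delta$-number of a reductive group}\label{SecDelta}

In this section we prove Theorem \ref{ThmDelta}, so $p>0$. We regard $G$, $B$ and $T$ as split over $\FF_p$. The lower bounds here and in the next section rest on the following observation, whose proof is that of \cite[Lemma 3.2]{EK}.

\begin{Lemma}\label{Divides}
Let $P$ be a finite $p$-group, $V$ a free $\kk P$-module and $v\in V^P$. If $f\in\kk[V]^P$ is homogeneous and $f(v)\ne0$, then $|P|$ divides $\deg f$.
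\end{Lemma}

\begin{proof}
Choose variables that are permuted freely by $P$, and write $f$ as a linear combination of orbit sums of monomials. All monomials in one orbit take the same value at $v$, so an orbit of size greater than one contributes zero. Hence $f$ contains a $P$-invariant monomial. Such a monomial is a product of full orbits of variables.
\end{proof}

Let $q=p^a$ with $a\ge1$. The Steinberg module $\St_a$ is defined on the cover of $G$, and the centre of the cover acts on it by scalars. So $\End\St_a$ is a module for $G$ itself, with $\|\End\St_a\|=O(q)$. The module $\St_a$ is free of rank one over the group $U(\FF_q)$, which has order $q^u$ \cite{Steinberg}. Therefore
\begin{equation}\label{Free}
X\otimes\End\St_a\ \text{ is free over $U(\FF_q)$ for every $G$-module $X$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmDelta}]
For the upper bound, pass to the cover of $G$ and choose an admissible $m$ with $H+1\le m\le2h(H+1)$. Let $\|V\|\le H$ and $0\ne v\in V^G$. By Lemma \ref{Split}, the inclusion $\kk v\subseteq V$ splits after tensoring with $\Sigma_m$. A retraction gives a $G$-homomorphism $\varphi\colon V\to\End\Sigma_m$ with $\varphi(v)=\id$. The invariant $\det\circ\,\varphi$ is nonzero at $v$, so
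\[
\delta(G,V)\le m^u\le(2h(H+1))^u.
\]

For the lower bound, the fixed point $\id\in\End\St_a$ has nonzero determinant. By Lemma \ref{Divides} and \eqref{Free} we have $\epsilon(G,\id)\ge q^u$. Thus there is a constant $C_1$ with $\delta_G(C_1q)\ge q^u$ for all $q=p^a$, $a\ge1$. If $H\ge C_1p$, take the largest such $q$ with $C_1q\le H$; it exceeds $H/(C_1p)$. If $H<C_1p$, the trivial module gives $\delta_G(H)\ge1$, which suffices.
\end{proof}

\section{The $\sigma$-number of a reductive group}\label{SecSigma}

We let $G$ act on $\kk[G]$ by $(gf)(x)=f(g^{-1}x)$. For subspaces $X,Y$ of an algebra, $XY$ denotes the span of all products, and $X^n$ is defined accordingly. Given $v\in V$, the functions $g\mapsto\xi(gv)$ with $\xi\in V^*$ form a submodule $W\subseteq\kk[G]$, which is a quotient of $V^*$. If an invariant of degree $D>0$ is nonzero at $v$, then $1\in W^D$.

This relation involves weights of length up to $DH$, over which we have no control. The following proposition trades it for a relation among modules with weights of length $O(H)$. Its proof adapts the pigeonhole argument behind the Brian\c con--Skoda and Skoda theorems in positive characteristic \cite{HH,HT}. For a torus, it plays the role of Steinitz's lemma on reordering a zero-sum sequence so that the partial sums stay small.

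\begin{Prop}\label{Skoda}
Let $p>0$. Let $W\subseteq\kk[G]$ be a finite dimensional submodule with $\|W\|\le H$ and $1\in W^D$ for some $D\ge1$. Then there is a nonzero finite dimensional submodule $N\subseteq\kk[G]$ with
\[
N\subseteq WN\qquad\text{and}\qquad\|N\|\le(d+1)H+O(1).
\]
\end{Prop}

\begin{proof}
Put $W_1=W+\kk$, and consider the graded subalgebra
\[
\kk[Wt,t]=\bigoplus_{n\ge0}W_1^nt^n\subseteq\kk[G][t].
\]
It has Krull dimension at most $d+1$. It is finite over $\kk[Wt]$, because $t^D\in(Wt)^D$. By Noether normalisation there are $f_0,\dots,f_d\in W$ such that it is finite over $\kk[f_0t,\dots,f_dt]$. If $J$ is the span of the $f_i$, there is thus an $n_0$ with $W_1^n=J^{n-n_0}W_1^{n_0}$ for all $n\ge n_0$.

Choose $q=p^a\ge n_0$ with $a\ge1$, and put $X=W_1^{(d+1)q}$. A monomial of degree $(d+2)q-n_0\ge(d+1)q$ in $f_0,\dots,f_d$ contains some $f_i^q$ as a factor. Since $1\in W_1$, we get
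\begin{equation}\label{Pigeon}
X\subseteq W_1^{(d+2)q}\subseteq\sum_{i=0}^df_i^qX.
\end{equation}

We now extract a $q$th root of this relation. Let $G_a$ be the $a$th Frobenius kernel of $G$. Being a finite group scheme, it has a nonzero left invariant linear form $\int\colon\kk[G_a]\to\kk$ \cite[I.8]{Jantzen}. Define
\[
I\colon\kk[G]\to\kk[G],\qquad I(f)(x)=\int_{y\in G_a}f(xy).
\]
This linear map commutes with left translations. Its values are invariant under right translation by $G_a$, and it is linear over the ring of such invariants. That ring consists of the $q$th powers in $\kk[G]$ \cite[I.9.5]{Jantzen}.

Fix a finite dimensional submodule $E_1\subseteq\kk[G]$ that contains $1$ and generates the algebra $\kk[G]$. As $G$ is defined over $\ZZ$, we can do this with $\|E_1\|=O(1)$. The space $E_1$ contains local parameters $x_1,\dots,x_d$ at the identity, and $\kk[G_a]=\kk[x_1,\dots,x_d]/(x_1^q,\dots,x_d^q)$. Hence $E=E_1^{dq}$ maps onto $\kk[G_a]$, and so $I(E)\ne0$. Put
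\[
N=\{f\in\kk[G]\mid f^q\in I(XE)\}.
\]
This is a finite dimensional submodule, and it is nonzero because $1\in X$. If $\chi$ is a weight of $N$, then $q\chi$ is a weight of $XE$. Therefore $\|N\|\le(d+1)H+d\|E_1\|$.

Finally, let $f\in N$. By \eqref{Pigeon} we have $f^q=\sum_if_i^qI(z_i)$ for some $z_i\in XE$. Write $I(z_i)=y_i^q$ with $y_i\in N$. Then $f=\sum_if_iy_i\in WN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMatrix}]
For any $M$, if the $\varphi(v)$ generate an algebra which is not nilpotent, then by Lemma \ref{Words} one of the invariants \eqref{Invariant} is nonzero at $v$. We have to choose $M$ so that the converse holds.

Suppose first that $p>0$. Let $R\ge H$ be the bound for $\|N\|$ in Proposition \ref{Skoda}. Choose an admissible $m=O(H)$ with $m\ge2R+2$, and put $\Sigma=\Sigma_m$ and $M=M_m$. Proposition \ref{DimM} gives the required estimates for $M$.

Let $v\notin\NGV$, let $W$ be the module attached to $v$ above, and take $N$ from Proposition \ref{Skoda}. Multiplication gives a surjection $\mu\colon V^*\otimes N\to WN$. It splits after tensoring with $\Sigma$, since $\|V^*\otimes N\|\le m-1$. Restricting a section to $\Sigma\otimes N\subseteq\Sigma\otimes WN$, we obtain a $G$-homomorphism
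\[
\psi\colon\Sigma\otimes N\longrightarrow\Sigma\otimes V^*\otimes N
\]
such that $(1\otimes\mu)\psi$ is the inclusion. Write $Q=\Sigma\otimes N$. Evaluating the factor $V^*$ at points of $V$ turns $\psi$ into a $G$-homomorphism $\varphi\colon V\to\End Q$.

Let $\eta$ be evaluation at the identity of $G$. It is nonzero on $N$, since $N$ is nonzero and stable under translation. From $\eta(\mu(\xi\otimes f))=\xi(v)\eta(f)$ we get
\[
(1\otimes\eta)\circ\varphi(v)=1\otimes\eta\qquad\text{on }Q.
\]
Hence $1$ is an eigenvalue of $\varphi(v)$.

The module $Q$ is too large for our purpose, but each of its indecomposable summands occurs in $M$. So there are $G$-homomorphisms $\pi_i\colon Q\to M$ and $\iota_i\colon M\to Q$ with $\sum_i\iota_i\pi_i=\id_Q$. Put $\varphi_{ij}(x)=\pi_i\varphi(x)\iota_j$. Then $\varphi_{ij}\in\Hom_G(V,\End M)$, and for all $t\ge1$
\begin{equation}\label{Blocks}
0\ne\varphi(v)^t=\sum_{i_0,\dots,i_t}\iota_{i_0}\,\varphi_{i_0i_1}(v)\cdots\varphi_{i_{t-1}i_t}(v)\,\pi_{i_t}.
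\end{equation}
The $\varphi_{ij}(v)$ therefore generate an algebra which is not nilpotent.

Now let $p=0$. The modules just constructed satisfy $\|M_m\|\le R'$ for some $R'=O(H)$ independent of the prime. Put $M=\bigoplus_{|\lambda|\le R'}L(\lambda)$, which has dimension $O(H^b)$. Choose $\ZZ$-forms of $V$ and $M$ that are direct sums of Weyl modules, and a $\ZZ$-basis $\varphi_1,\dots,\varphi_r$ of the equivariant homomorphisms $V_\ZZ\to\End M_\ZZ$. For every sufficiently large prime $l$, the $\varphi_i$ span the corresponding space over $\overline{\FF}_l$. Also all the $\lambda$ then lie in the lowest alcove, so the reduction of $M$ has the module constructed in characteristic $l$ as a summand.

If $v\notin\NGV$, some integral homogeneous invariant $f$ of positive degree is nonzero at $v$. The ring generated by $1/f(v)$ and the coordinates of $v$ has a homomorphism to $\overline{\FF}_l$ for all large $l$. The image $\bar v$ of $v$ lies outside the nullcone. So there are arbitrarily long nonzero products of the $\varphi_i(\bar v)$, and hence of the $\varphi_i(v)$.
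\end{proof}

We turn to the lower bound. The torus can force a factor $q^\ell$ in the degree, and the group $U(\FF_q)$ a factor $q^u$. To obtain their product we use a tuple of weight vectors which is a limit of tuples fixed by conjugates of $U(\FF_q)$. Sums of weight vectors are used for lower bounds also in \cite[Proposition 4.2]{EK} and \cite{DMpoly}.

\begin{Prop}\label{Lower}
Let $G$ be a nontrivial connected reductive group, $p>0$, and $q=p^a$ with $a\ge1$. There is a $G$-module $V$ with $\|V\|=O(q)$ and $\sigma(G,V)\ge q^{\dim B}$.
\end{Prop}

\begin{proof}
Fix linearly independent dominant weights $\omega_1,\dots,\omega_\ell\in X(T)$. Put $\omega=\sum_i\omega_i$ and $\omega_{\ell+1}=0$, and define
\[
\chi_0=-(q-1)\omega,\qquad\chi_i=q\omega_i+\omega_{i+1}\quad(1\le i\le\ell).
\]
Comparing coefficients of the $\omega_i$, we see that $\sum_{i=0}^\ell n_i\chi_i=0$ if and only if
\begin{equation}\label{Relation}
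q^in_i=n_0(q-1)\bigl(q^{i-1}-q^{i-2}+\dots+(-1)^{i-1}\bigr)\qquad(1\le i\le\ell).
\end{equation}
The coefficient of $n_0$ is positive and prime to $p$. So there is a relation with all $n_i>0$, and in every nonzero integral relation $n_0$ is a nonzero multiple of $q^\ell$.

Let $E=L(\omega)^*$. Choose an $\FF_p$-rational basis $e_1,\dots,e_s$ of weight vectors, with $e_1$ of lowest weight $-\omega$. Let $y_i$ be a highest weight vector of $L(\chi_i)$. Define
\begin{align*}
V_0&=E^{(a)}\otimes E^*\otimes\End\St_a,& v_0&=e_1\otimes e_1^*\otimes\id,\\
V_i&=L(\chi_i)\otimes\End\St_a,& v_i&=y_i\otimes\id\qquad(1\le i\le\ell).
\end{align*}
Put $V=\bigoplus_{i=0}^\ell V_i$ and $v=(v_0,\dots,v_\ell)$. Then $\|V\|=O(q)$, and $v_i$ has weight $\chi_i$.

We claim that $v\notin\NGV$. Otherwise the Hilbert--Mumford criterion gives $g\in G$ and a dominant cocharacter $\lambda$ such that $gv$ lies in the sum of the weight spaces on which $\lambda$ is positive. This sum is $B$-stable. By the Bruhat decomposition, $g\in Bwx$ with $w$ in the Weyl group and $x\in U$. Hence $w^{-1}\lambda$ is positive on all weights occurring in $xv$. But $xv_i$ is $v_i$ plus vectors of higher weight, so all $\chi_i$ occur. This contradicts the existence of a positive relation.

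Now suppose that a homogeneous invariant of positive degree is nonzero at $v$. One of its multihomogeneous components $F$, of multidegree $(n_0,\dots,n_\ell)$ say, is then an invariant with $F(v)\ne0$. Invariance under $T$ gives $\sum n_i\chi_i=0$. Consider
\[
v_0'=\sum_{j=1}^se_j\otimes e_j^*\otimes\id\in V_0,\qquad v'=(v_0',v_1,\dots,v_\ell).
\]
The modules $E^{(a)}$ and $E$ agree on $G(\FF_q)$, so $v'$ is fixed by $U(\FF_q)$. The $j$th term of $v_0'$ has $q-1$ times the weight of $e_j$. For a regular dominant cocharacter $\lambda$, we therefore have
\[
\lambda(t)v_0'=t^{\langle\chi_0,\lambda\rangle}\bigl(v_0+tz(t)\bigr)
\]
with $z(t)$ polynomial in $t$. It follows that
\[
F(v')=F(\lambda(t)v')=F(v_0+tz(t),v_1,\dots,v_\ell)
\]
for all $t\ne0$, and hence also for $t=0$. So $F(v')=F(v)\ne0$.

Fixing all arguments of $F$ but the $i$th at the components of $v'$, we get a $U(\FF_q)$-invariant of degree $n_i$ on $V_i$ which is nonzero at a fixed point. By Lemma \ref{Divides} and \eqref{Free}, $q^u$ divides every $n_i$. The numbers $n_i/q^u$ are thus a nonzero integral solution of \eqref{Relation}, and so $\deg F\ge n_0\ge q^{u+\ell}$.
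\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSigma}]
Let $p>0$. The lower bound follows from Proposition \ref{Lower}, with $q$ chosen as in the proof of Theorem \ref{ThmDelta}. For the upper bound, pass to the cover of $G$ and take $M$ from Theorem \ref{ThmMatrix}. Let $\|V\|\le H$ and $v\notin\NGV$. Apply Lemma \ref{Words} to the values at $v$ and at $0$ of a basis of $\Hom_G(V,\End M)$. It gives an invariant \eqref{Invariant} of degree $O(H^\theta\log(2H))$ that is nonzero at $v$.

Let $p=0$. The same argument gives a product $\varphi_1(v)\cdots\varphi_t(v)$ with nonzero trace, since $j=1$ in the proof of Lemma \ref{Words}. We remove the logarithm as follows. Put
\[
M'=\bigoplus_{|\lambda|\le2\|M\|}L(\lambda),\qquad\mathcal L=\{\psi(v)\mid\psi\in\Hom_G(V,\End M')\},
\]
so that $\dim M'=O(H^b)$. Let $y$ span the trivial summand of $M'$, and let $\eta$ be the invariant linear form with $\eta(y)=1$. The trace above is a composite
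\[
\kk\longrightarrow\End M\longrightarrow\cdots\longrightarrow\End M\longrightarrow\kk.
\]
Here the outer maps are $G$-homomorphisms, and the inner ones are left multiplications by the $\varphi_i(v)$. Every simple summand of $\End M$ occurs in $M'$. Expanding as in \eqref{Blocks}, we find that $\eta$ is nonzero on $\mathcal L^ty$.

The spaces $Y_i=\mathcal Ly+\dots+\mathcal L^iy$ increase and satisfy $Y_{i+1}=Y_1+\mathcal LY_i$. So they are constant from $i=\dim M'$ on. Hence, for some $1\le i\le\dim M'$, an invariant of the form $x\mapsto\eta(\psi_1(x)\cdots\psi_i(x)y)$ is nonzero at $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorZ}]
In characteristic zero all invariants are linear combinations of integral ones, so let $p>0$. Pass to the cover of $G$, and take $M=M_m$ as in the proof of Theorem \ref{ThmMatrix}. Being tilting, $M$ is obtained by base change from a $G$-lattice $\widetilde M$ over the ring $\ZZ_p$ of $p$-adic integers \cite[II.E.20]{Jantzen}.

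Since $m/2+H\le m-1$, Lemma \ref{Split} shows that $V_\kk^*\otimes M$ is tilting. The dimension of $\Hom_G(M,V_\kk^*\otimes M)$ is therefore computed from characters by the same formula as in characteristic zero \cite[II.4.13]{Jantzen}. So it equals the rank of the lattice of invariants in $V^*\otimes\End\widetilde M$. This sublattice is saturated, and hence $\Hom_G(V_\kk,\End M)$ has a basis that lifts to $\ZZ_p$.

Use this basis in the proof of Theorem \ref{ThmSigma}. The resulting invariants \eqref{Invariant} lift to $\ZZ_p[V]^G$, which equals $\ZZ_p\otimes\ZZ[V]^G$ by flatness. As $\theta\le d$, the claim follows.
\end{proof}

\begin{rem}
The upper bounds for $\delta$ and $\sigma$ extend to disconnected reductive groups, at the cost of a factor $(G:G^0)$. Indeed, if a homogeneous $G^0$-invariant is nonzero at $v$, then so is some elementary symmetric function of its translates under $G/G^0$.
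\end{rem}

\section{Separating invariants}\label{SecSep}

In this section $p>0$, and we pass to the cover of $G$. If the argument of Proposition \ref{Skoda} is carried out in $\kk[V]$ instead of $\kk[G]$, the weights grow with $\dim V$. In return we recover any prescribed invariant.

\begin{Prop}\label{Chain}
Let $\|V\|\le H$ and $\dim V=n$, and let $f\in\kk[V]^G$ be homogeneous of degree $D\ge1$. There are submodules $N_j\subseteq\kk[V]_j$, for $0\le j\le D$, with
\[
N_0=\kk,\qquad N_D=\kk f,\qquad N_{j+1}\subseteq V^*N_j,\qquad\|N_j\|\le(2n+1)H.
\]
\end{Prop}

\begin{proof}
Write $S=\kk[V]=\kk[x_1,\dots,x_n]$, and choose a power $q\ge D$ of $p$. The ring $S$ is free over its subring of $q$th powers, on the monomials with all exponents less than $q$. Let $I(s)$ be the coefficient of $(x_1\cdots x_n)^{q-1}$ in $s$ with respect to this basis. Up to taking $q$th roots, this is the iterated Cartier operator on $n$-forms. It therefore satisfies
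\[
I(gs)=\det(g|_{V^*})^{q-1}\,gI(s)\qquad(g\in\GL(V)).
\]

Write $jq=i_jD+r_j$ with $0\le r_j<D$, and put
\[
X_j=f^{i_j}S_{r_j+n(q-1)},\qquad N_j=\{s\in S\mid s^q\in I(X_j)\}.
\]
Then $N_j$ is a submodule of $S_j$, and $N_0=\kk$ and $N_D=\kk f$. Since $f$ has weight zero,
\[
q\|N_j\|\le\bigl(r_j+n(q-1)\bigr)H+(q-1)nH\le q(2n+1)H.
\]
A monomial of degree greater than $n(q-1)$ is divisible by some $x_i^q$. Hence
\[
X_{j+1}\subseteq f^{i_j}S_{r_j+q+n(q-1)}=\sum_{i=1}^nx_i^qX_j.
\]
Applying $I$ and taking $q$th roots gives $N_{j+1}\subseteq V^*N_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSep}]
Choose an admissible $m=O(nH)$ with $m\ge2(2n+1)H+2$, and put $\Sigma=\Sigma_m$ and $M=M_m$. Suppose that $f(v)\ne f(v')$ for a homogeneous invariant $f$ of degree $D$, and take the modules $N_j$ from Proposition \ref{Chain}.

The multiplication map $V^*\otimes N_{j-1}\to V^*N_{j-1}$ splits after tensoring with $\Sigma$. As in the proof of Theorem \ref{ThmMatrix}, we obtain $G$-homomorphisms
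\[
\varphi_j\colon V\to\Hom(\Sigma\otimes N_j,\Sigma\otimes N_{j-1})\quad\text{with}\quad(1\otimes\eta_x)\circ\varphi_j(x)=1\otimes\eta_x,
\]
where $\eta_x$ is evaluation at $x\in V$. Identify $N_0$ and $N_D$ with $\kk$ by means of their bases $1$ and $f$. Then $\varphi_1(x)\cdots\varphi_D(x)=f(x)\id_\Sigma$.

All indecomposable summands of the $\Sigma\otimes N_j$, including $\Sigma$ itself, occur in $M$. Let $\pi\in\End_GM$ be a projection onto $\Sigma$, and let $\psi_1,\dots,\psi_r$ be a basis of $\Hom_G(V,\End M)$. Expanding as in \eqref{Blocks} gives a noncommutative polynomial $P$ with
\[
P(\psi_1(x),\dots,\psi_r(x))=f(x)\pi\qquad\text{for all }x\in V.
\]
This endomorphism has different characteristic polynomials at $v$ and at $v'$. So the tuples $(\psi_i(v))$ and $(\psi_i(v'))$ satisfy the hypothesis of Lemma \ref{Words}. By that lemma and Proposition \ref{DimM}, an invariant \eqref{Invariant} of degree $O((nH)^\theta\log(2nH))$ separates $v$ from $v'$.
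\end{proof}

The remaining gap in Theorem \ref{ThmSigma} can be made explicit in rank one.

\begin{eg}
Let $G=\SL_2(\kk)$, and identify weights with integers. The module $T(p-1+\mu)$ has dimension $p$ for $\mu=0$ and $2p$ for $1\le\mu\le p-1$. These dimensions add up to $p(2p-1)$. Summing over the digits in \eqref{Digits}, we get
\[
\dim M_m=O\bigl((p(2p-1))^a(m/p^a)^2\bigr)=O\bigl(m^{2+\log_p(2-1/p)}\bigr).
\]
Consequently
\[
c\,H/p\le\delta_G(H)\le CH,\qquad c\,(H/p)^2\le\sigma_G(H)\le CH^{2+\log_p(2-1/p)}\log(2H).
\]
The last exponent is less than $2.585$ for every prime, and tends to $2$ as $p$ grows.
\end{eg}

\end{document}
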